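\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A converse to Wintner's theorem]{A converse to Wintner's theorem and commutators on Banach spaces with a Pe{\l}czy\'nski decomposition}
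\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator which is a nonzero scalar modulo a proper ideal cannot be a commutator. Dosev and Johnson conjectured that there is no other obstruction when the Banach space $X$ has a Pe{\l}czy\'nski decomposition and $\cB(X)$ has a largest ideal $\cM$. We prove the conjecture for all operators outside $\cM$, on every such space. This follows from a theorem on properly infinite Banach algebras and needs no factorization property of $X$. We also show that every operator in $\cM$ is a commutator, provided that finite subsets of $\cM$ have small compressions to uniformly complemented copies of $X$. The two results combine into one classification theorem, which contains those for $L_1$ and for the Schatten--von Neumann classes, including the trace class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The commutator problem for Banach spaces}
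Throughout, scalars are complex and ideals are two-sided unless stated otherwise. The basic restriction on commutators $[a,b]=ab-ba$ goes back to Wintner \cite{Wi}.

\begin{theorem}\label{wintner}
The equation $[a,b]=1$ has no solution in a unital Banach algebra.
\end{theorem}

Passing to a quotient, one sees that a commutator is never congruent to a nonzero scalar modulo a proper ideal. A Banach space $X$ is called a \emph{Wintner space} if every other element of $\cB(X)$ is a commutator. Brown and Pearcy \cite{BP} discovered that $\ell_2$ has this property. It was later established for $\ell_p$, $1<p<\infty$, and $c_0$ by Apostol \cite{A1,A2}, for $\ell_1$ by Dosev \cite{Do}, for $\ell_\infty$ by Dosev and Johnson \cite{DJ}, and for $L_p$, $1\le p<\infty$, by Dosev, Johnson and Schechtman \cite{DJS}. The spaces $(\sum\ell_q)_p$ are treated in \cite{CJZ,Zh}, and the Schatten--von Neumann classes $\cC_p$, $1<p<\infty$, in \cite{CY}. Recently Huang, Sukochev and Yu \cite{HSY} settled the case of the trace class $\cC_1$.

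Each of these spaces has a \emph{Pe{\l}czy\'nski decomposition}: it is isomorphic to its own $\ell_p$-sum for some $1\le p\le\infty$, or to its own $c_0$-sum. The following conjecture from \cite{DJ} has guided the subject.

\begin{conjecture}\label{conj}
If $X$ has a Pe{\l}czy\'nski decomposition and $\cB(X)$ has a largest proper ideal $\cM$, then every non-commutator on $X$ lies in $\lambda I+\cM$ for some $\lambda\neq0$.
\end{conjecture}

In \cite{DJS} the conjecture is divided into two steps. The first concerns the operators in $\cM$. The second, described there as usually the harder one, concerns the operators outside $\mathbb CI+\cM$. The standard tool for the second step, \cite[Theorems 3.2 and 3.3]{DJ}, requires the identity to factor through an off-diagonal corner of the operator. The hypotheses of the conjecture give less: if $S\notin\cM$, they only give a finite sum $I=\sum_i A_iSB_i$. Our first main result proves the second step in general.

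\begin{theorem}\label{main1}
Let $X$ have a Pe{\l}czy\'nski decomposition, and suppose that $\cB(X)$ has fewer than continuum many maximal ideals. If $T\in\cB(X)$ is not congruent to a scalar modulo any of them, then $T$ is a commutator.

In particular, for every space $X$ as in Conjecture \ref{conj}, the conjecture holds for all $T\notin\cM$.
\end{theorem}

For the first step we use a uniform hypothesis. We say that $X$ has the \emph{joint compression property} if there is a constant $K$ such that, for all $n$, all $T_1,\dots,T_n\in\cB(X)$ and all $\e>0$, there are $A,B\in\cB(X)$ and scalars $\lambda_i$ with
\begin{equation}\label{jcp}
AB=I,\qquad \|A\|,\|B\|\le K,\qquad \|AT_iB-\lambda_iI\|\le\e\quad(1\le i\le n).
\end{equation}
This property is an isomorphic invariant. For $n=1$ it is the approximate projectional factorization used in proofs of primariness \cite{LMMS}. As in \cite{DJ}, let $\cM_X$ be the set of operators through which $I$ does not factor.

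\begin{theorem}\label{main2}
Let $X$ have a Pe{\l}czy\'nski decomposition and the joint compression property. Then $\cM_X$ is the largest proper ideal of $\cB(X)$, and $T\in\cB(X)$ is a commutator if and only if $T-\lambda I\notin\cM_X$ for all $\lambda\ne0$.
\end{theorem}

We do not settle the first step of Conjecture \ref{conj} without such a hypothesis.

\subsection{Two perturbation theorems and their applications}
We obtain both factors of the commutator by perturbing a suitable commuting pair. The two results behind Theorems \ref{main1} and \ref{main2}, and some consequences, are as follows.

\begin{itemize}
\item {\bf Elements with a full corner.} In a large class of properly infinite Banach algebras, an element is a commutator as soon as one of its off-diagonal entries generates the algebra as an ideal (Theorem \ref{corner}). The class contains all unital properly infinite $C^*$-algebras. For simple purely infinite $C^*$-algebras, the commutators were determined by Cui and Ma \cite{CM}.

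\item {\bf The interior of the set of commutators.} Under the hypotheses of Conjecture \ref{conj}, this interior is exactly $\cB(X)\setminus(\mathbb CI+\cM)$. Moreover, the only non-commutators in $\cB(X)/\cM$ are the nonzero scalars (Corollary \ref{nowhere}).

\item {\bf Uniformly compressible ideals.} On a space with a Pe{\l}czy\'nski decomposition, every ideal on which \eqref{jcp} holds with $\lambda_i=0$ consists of commutators (Theorem \ref{ideal}). The constant $K$ is arbitrary. Only a compression $ATB$ has to be small, whereas \cite{DJS,HSY} make a restriction $TB$ small.

\item {\bf The trace class.} The classification of commutators on $\cC_1$ follows from Theorem \ref{main2} and the diagonalization lemma \cite[Lemma 6.8]{HSY}, without the Arazy-type decomposition theorems of that paper (Remark \ref{examples}).
\end{itemize}

Several ideas come from earlier work. Tao \cite{Ta} combined Cuntz isometries with a nonlinear perturbation argument to construct commutators near the identity. Proposition \ref{pair} is modelled on the smoothness of the equation $[U,V]=ij$ for matrices with a cyclic vector; see \cite{Na}. Lemma \ref{exchange} adapts Berg's gradual exchange technique \cite{Be} and the Rokhlin-type arguments used for Cuntz algebras \cite{BKRS}. The recursion in Lemma \ref{laurent} follows the pattern of Johnson, Ozawa and Schechtman \cite{JOS}, and telescoping along a shift is the method of \cite{A1,Do}.

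\section{Preliminaries}

\subsection{Properly infinite Banach algebras}
Let $\cA$ be a unital Banach algebra. A \emph{system} in $\cA$ is a family of pairs $(s_i,t_i)$ with $t_is_j=\delta_{ij}1$. The algebra is \emph{properly infinite} if it contains a system $(s,t),(s',t')$ of two pairs. In that case $\big((s')^js,\,t(t')^j\big)_{j\ge0}$ is an infinite system containing $(s,t)$. An element $c$ is \emph{full} if $1=\sum_ia_icb_i$ for finitely many $a_i,b_i\in\cA$.

\begin{definition}
We call $\cA$ \emph{admissible} if it is properly infinite and $\cA=\sum_{l}[g_l,\cA]$ for some finite family $(g_l)$ in $\cA$.
\end{definition}

Admissibility passes to quotients by proper closed ideals. The following observation is standard; compare \cite{Po}.

\begin{lemma}\label{adm}
Let $(s_i,t_i)_{i=1}^n$, $n\ge2$, be a system such that the map $\Theta(a)=\sum_is_iat_i$ has norm less than $n$. Then $\cA=\sum_i[t_i,\cA]$. In particular, unital properly infinite $C^*$-algebras are admissible, and so is $\cB(X)$ if $X$ has a Pe{\l}czy\'nski decomposition.
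\end{lemma}

\begin{proof}
We have $\sum_i[t_i,s_ia]=na-\Theta(a)$, and $n-\Theta$ is invertible. In the two examples one can take $n=2$ and $\|\Theta\|=1$, after renorming $X$ as the sum of copies of itself.
\end{proof}

\begin{lemma}\label{h}
If $\cA$ is admissible and $c$ is full, there are $h_1=1,h_2,\dots,h_n\in\cA$ such that
\[
\cA=\sum_lh_lc\cA=\sum_l[h_l,c\cA].
\]
\end{lemma}

\begin{proof}
Let $1=\sum_ia_icb_i$, so that $\cA=\sum_ia_ic\cA$. In view of the identity
\[
[g,ac\phi]=[ga,c\phi]-[a,c\phi g],
\]
it suffices to list $1$, the $a_i$ and the products $g_la_i$.
\end{proof}

\subsection{Perturbation of solutions}

\begin{lemma}\label{ift}
Let $E,G$ be Banach spaces and let $\Psi:\mathbb C\times E\to G$ be continuously differentiable. Suppose that $\Psi(0,z_0)=0$ and that $D_z\Psi(0,z_0)$ is onto. Then there are $\e\ne0$ and $z\in E$ such that $\Psi(\e,z)=0$ and $D_z\Psi(\e,z)$ is onto.
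\end{lemma}

\begin{proof}
The map $(\e,z)\mapsto(\e,\Psi(\e,z))$ has surjective derivative at $(0,z_0)$. By Graves' theorem \cite{Gr}, the image of each neighbourhood of that point is a neighbourhood of $(0,0)$. It remains to recall that the surjections form an open set of operators.
\end{proof}

We shall apply this with values in a right ideal $\cR=r_1\cA+\dots+r_k\cA$, which need not be closed. We give $\cR$ the quotient norm coming from $\cA^k$. It is then a Banach right $\cA$-module, continuously included in $\cA$. If $a\cR\subset\cR$, then left multiplication by $a$ is bounded on $\cR$, by the closed graph theorem.

\section{Commutators in properly infinite Banach algebras}

In this section $\cA$ is admissible.

\subsection{Pairs which commute modulo a full element}

\begin{proposition}\label{pair}
Let $(s,t),(s',t')$ be a system, let $c$ be full, and put $\cL=\{\beta\in\cA:\beta s=0\}$. Then there are $U,V\in\cA$ such that
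\[
[U,V]\in sc\cL\qquad\text{and}\qquad \cA=[U,\cA]+[V,\cA]+sc\cL .
\]
\end{proposition}

\begin{proof}
We first obtain the second equality on a right ideal, for a commuting pair $x,y$. Successive perturbations then enlarge the right ideal to $\cA$.

\emph{The commuting pair.} Take $h_1,\dots,h_n$ from Lemma \ref{h} and let $m=2n$. Put $\eta_{2l-1}=h_l$ for $1\le l\le n$, and $\eta_j=0$ for all other $j$. Choose a system consisting of two pairs $(w_1,w_1')$, $(w_2,w_2')$ and of pairs $(s_{ij},t_{ij})$ indexed by $i,j\ge0$, $i+j<m$, with $(s_{00},t_{00})=(s,t)$. For $i+j=m$ define
\[
s_{ij}=w_1\eta_j+w_2\eta_{j+1},
\]
and set
\[
x=\sum_{i+j<m}s_{i+1,j}t_{ij},\qquad y=\sum_{i+j<m}s_{i,j+1}t_{ij}.
\]
Both $x$ and $y$ annihilate $w_1$ and $w_2$. Direct multiplication gives $x^iy^js=s_{ij}$ for $i+j\le m$, and
\begin{equation}\label{xy}
xy=yx=\sum_{i+j<m-1}s_{i+1,j+1}t_{ij},\qquad w_1'y=w_2'x=\sum_{i+j=m-1}\eta_{j+1}t_{ij}.
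\end{equation}
Consider the mutually orthogonal idempotents
\[
f_0=w_1w_1'+w_2w_2',\qquad f_k=\sum_{i+j=m-k}s_{ij}t_{ij}\quad(1\le k\le m),\qquad f_{m+1}=1-\sum_{k=0}^mf_k,
\]
and the right ideals
\[
\cR_0=\sum_{i+j\le m}s_{ij}c\cA,\qquad \cR_k=\cR_{k-1}+f_k\cA\quad(1\le k\le m+1).
\]
The elements $s_{ij}$ with $i+j=m$ include all $w_1h_l$ and all $w_2h_l$. Hence $f_0\cA\subset\cR_0$, and therefore $\cR_{m+1}=\cA$. Each $\cR_k$ is invariant under left multiplication by $x$ and $y$, and $xf_k,yf_k\in\cR_{k-1}$ for $k\ge1$.

Fix any system $(p_k,q_k)_{k=1}^{m+1}$, and define a closed subspace of $\cR_k$ by
\[
\cS_k=\{u\in\cR_k:\ q_lw_1'u=q_lw_2'u=0\text{ for all }l>k\}.
\]
We prove by induction that, for $0\le k\le m+1$, there are $U\in x+\cS_k$ and $V\in y+\cS_k$ with
\begin{equation}\label{ind}
[U,V]\in sc\cL,\qquad \cR_k\subset[U,\cS_k]+[V,\cS_k]+sc\cL .
\end{equation}
The case $k=m+1$ is the proposition.

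\emph{The case $k=0$.} Take $U=x$ and $V=y$. Write $\equiv$ for congruence modulo $\cN=[x,\cS_0]+[y,\cS_0]+sc\cL$. If $i+j<m$ and $a\in\cA$, then $s_{ij}ca\in\cS_0$. Thus $s_{i+1,j}ca\equiv s_{ij}cax$ and $s_{i,j+1}ca\equiv s_{ij}cay$. Also $scb\equiv scbst$ for every $b$, because $b-bst\in\cL$. It follows that
\begin{equation}\label{red}
s_{ij}ca\equiv scax^iy^j\equiv sca\,s_{ij}t\qquad(i+j\le m).
\end{equation}
Apply this with $s_{ij}=w_1h_l$ and $a=\phi w_1'$, and then with $s_{ij}=w_1$ and $a=\phi h_lw_1'$. We obtain
\[
w_1h_lc\phi w_1'\equiv sc\phi h_lt\equiv w_1c\phi h_lw_1'.
\]
So $w_1[h_l,c\phi]w_1'\in\cN$ for all $l$ and $\phi$, and Lemma \ref{h} gives $w_1\cA w_1'\subset\cN$. The same display with $l=1$ now shows that $sc\cA t\subset\cN$. By \eqref{red}, $\cR_0\subset\cN$.

\emph{From $k-1$ to $k$.} Put $\theta_i=f_kq_kw_i'$ for $i=1,2$. These elements belong to $\cS_k$ and satisfy
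\[
\theta_i\cS_{k-1}=0,\qquad \theta_i\theta_j=0,\qquad \theta_1y=\theta_2x,
\]
the last equality by \eqref{xy}. For $u,v\in\cS_{k-1}$ let $U=x+u+\e\theta_1$ and $V=y+v+\e\theta_2$. Then
\[
[U,V]=[x,v]+[u,y]+[u,v]+\e\big((x+u)\theta_2-(y+v)\theta_1\big),
\]
and each term on the right lies in $\cR_{k-1}$. Therefore $\Psi(\e,u,v,\beta)=[U,V]-sc\beta$ is a continuous polynomial map
\[
\Psi:\mathbb C\times\cS_{k-1}\times\cS_{k-1}\times\cL\longrightarrow\cR_{k-1}.
\]
Its derivative in the last three variables has range $[U,\cS_{k-1}]+[V,\cS_{k-1}]+sc\cL$. By the induction hypothesis and Lemma \ref{ift}, we can choose $\e\ne0$, $u$ and $v$ so that $[U,V]\in sc\cL$ and this range is $\cR_{k-1}$.

Given $a\in\cA$, let $z=w_1p_ka$. Then $z\in\cS_k\cap\cR_0$, and
\[
[U,z]=\e f_ka+(x+u)z-zU\in\e f_ka+\cR_{k-1}.
\]
Since $\cS_{k-1}\subset\cS_k$, this proves \eqref{ind} for $k$.
\end{proof}

\subsection{Applications}

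\begin{theorem}\label{corner}
Let $(s_i,t_i)_{i=0}^2$ be a system in $\cA$, and let $T\in\cA$. If $t_0Ts_1$ is full, then $T$ is a commutator.
\end{theorem}

\begin{proof}
Put $c=t_0Ts_1$, $e_0=s_0t_0$ and $e=e_0+s_1t_1$. The pairs
\[
s=e+s_2s_0(1-e),\quad t=e+(1-e)t_0t_2\qquad\text{and}\qquad s'=s_2s_1,\quad t'=t_1t_2
\]
form a system, with $ss_0=s_0$ and $ss_1=s_1$. Apply Proposition \ref{pair} to the full element $s_0c$. We obtain $U_0,V_0\in\cA$ and $\beta_0\in\cL$ such that
\begin{equation}\label{base}
[U_0,V_0]=s_0c\beta_0,\qquad \cA=[U_0,\cA]+[V_0,\cA]+s_0c\cL .
\end{equation}

Every $\beta\in\cL$ satisfies $\beta s_0=\beta s_1=0$. For $\e\ne0$ put
\[
g=1+\e^{-1}s_1\beta,\qquad d=\e^{-2}e_0+(1-e_0),\qquad \Phi(\e,\beta)=\e^3\,dg^{-1}Tgd^{-1}.
\]
Here $g^{-1}=1-\e^{-1}s_1\beta$, so $g^{-1}Tg$ has degree at most two in $\e^{-1}$. Since $e_0g^{-1}=e_0$, we have
\[
e_0\Phi(\e,\beta)(1-e_0)=\e\,e_0T(1-e_0)+s_0c\beta .
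\]
The other three corners of $\Phi(\e,\beta)$ are $\e^3$ or $\e^5$ times the corresponding corners of $g^{-1}Tg$. Thus $\Phi$ extends to a continuous polynomial on $\mathbb C\times\cL$, with $\Phi(0,\beta)=s_0c\beta$.

By \eqref{base}, Lemma \ref{ift} applies to $[U,V]-\Phi(\e,\beta)$. Hence $\Phi(\e,\beta)$ is a commutator for some $\e\neq0$ and some $\beta$. As it is similar to $\e^3T$, the element $T$ is a commutator.
\end{proof}

\begin{corollary}\label{nowhere}
Suppose that $\cA$ has fewer than continuum many maximal ideals. An element of $\cA$ is an interior point of the set of commutators if and only if it is not congruent to a scalar modulo any maximal ideal.
\end{corollary}

\begin{proof}
If $T$ is a scalar modulo some maximal ideal, then $T+\e1$ is not a commutator for small $\e\neq0$, by Theorem \ref{wintner}. The centre of a simple unital Banach algebra is $\mathbb C1$. So the remaining elements $T$ are those for which $[T,\cA]$ generates $\cA$ as an ideal. They form an open set, and it suffices to show that each of them is a commutator.

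Fix such a $T$ and a system $(s_i,t_i)_{i=0}^2$. Let $G$ be the group generated by the exponentials of $\cA$, and put $c(g)=t_0g^{-1}Tgs_1$. For a maximal ideal $\cJ$, the closed span of the images of the elements $g^{-1}Tg$, $g\in G$, is a noncentral Lie ideal of $\cA/\cJ$. By Herstein's theorem \cite[Chapter 1]{He}, a noncentral Lie ideal of a simple ring of characteristic different from two contains all commutators. In particular, this span contains the image of $s_0t_1=[s_0t_0,s_0t_1]$. Since $t_0(s_0t_1)s_1=1$, we conclude that $c(g)\notin\cJ$ for some $g\in G$.

Consequently, finitely many elements $c(g_1),\dots,c(g_k)$ generate $\cA$ as an ideal. Write $g_j=\prod_l\exp a_{jl}$ and set $g(z)=\prod_j\prod_l\exp(\ell_j(z)a_{jl})$, where the $\ell_j$ are polynomials with $\ell_j(i)=\delta_{ij}$ for $1\le i\le k$. Then $g(j)=g_j$. For each maximal ideal $\cJ$, the entire function $z\mapsto c(g(z))+\cJ$ is not identically zero, so it has countably many zeros. Fewer than continuum many countable sets cannot cover $\mathbb C$. Hence $c(g(z))$ is full for some $z$, and Theorem \ref{corner} applies to $g(z)^{-1}Tg(z)$.
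\end{proof}

\section{Uniformly compressible ideals}

\begin{definition}
An ideal $\cJ$ of $\cB(X)$ is \emph{uniformly compressible} if there is a constant $K$ with the following property. For each finite $\mathcal F\subset\cJ$ and each $\e>0$, there are $A,B\in\cB(X)$ such that $AB=I$, $\|A\|,\|B\|\le K$ and $\|ATB\|\le\e$ for all $T\in\mathcal F$.
\end{definition}

\begin{theorem}\label{ideal}
If $X$ has a Pe{\l}czy\'nski decomposition, then every element of a uniformly compressible ideal of $\cB(X)$ is a commutator.
\end{theorem}

The difficulty is that $n$ successive compressions cost a factor $K^{2n}$. We shall make the compressions almost commute with a fixed commuting pair $W,V$, so that this pair remains bounded under the successive changes of coordinates. The pair is chosen so that the linearized commutator equation has rapidly decaying solutions.

Fix $\cJ$ and $K$. After renorming, we may assume that $X=\ell_p(\mathbb N,F)$ and $F=\ell_p(\mathbb N,X_0)$, where $\mathbb N=\{1,2,\dots\}$. The case of $c_0$-sums is identical, with $p=\infty$ in the estimates. Let $R$ and $L$ be the right and left shifts on $X$. Then $P_n=R^nL^n$ projects onto the coordinates greater than $n$, and $e_n=P_{n-1}-P_n$ projects onto the $n$th coordinate. The algebra $\cB(F)$ acts on $X$ coordinatewise and commutes with $R$ and $L$.

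Splitting $\mathbb N$ into residue classes modulo $5$ gives a system $(s_i,t_i)_{i=1}^5$ of contractions in $\cB(F)$ with $\sum_is_it_i=I$. Let $\cO$ be the algebra it generates. The map $\Theta(\xi)=\sum_is_i\xi t_i$ is isometric on both $\cB(F)$ and $\cB(X)$. For a word $w=i_1\cdots i_m$ of length $|w|=m$, write $s_w=s_{i_1}\cdots s_{i_m}$ and $t_w=t_{i_m}\cdots t_{i_1}$.

\subsection{An exchange lemma}

\begin{lemma}\label{exchange}
There is $\kappa\ge1$, depending only on $K$, with the following property. For $T\in\cJ$, $N\ge1$ and $\e>0$, there is an invertible $S\in\cB(X)$ such that
\begin{itemize}
\item[(i)] $\|S\|,\|S^{-1}\|\le\kappa$ and $S-I=P_N(S-I)P_N$;
\item[(ii)] $\|[S,Q]\|\le\kappa/N$ for $Q\in\{L,R,s_1,\dots,s_5,t_1,\dots,t_5\}$;
\item[(iii)] $\|P_{6N}STS^{-1}P_{6N}\|\le\e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be an isometry of $X$ onto $e_1s_2s_1^{3N}X$ obtained by relabelling coordinates, and let $\alpha'$ be its natural contractive left inverse. Among the words $w\,2\,1^{3N}$ with $|w|<3N$, none is an initial segment of another. Hence the isometries $R^ns_w\alpha$, for $0\le n,|w|<3N$, have disjointly supported ranges.

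Let $AB=I$ and $\|A\|,\|B\|\le K$. For $0\le n,m<3N$ put
\[
b_{nm}=R^n\Theta^m(\alpha BL^{3N})L^n,\qquad a_{nm}=R^n\Theta^m(R^{3N}A\alpha')L^n.
\]
These operators have norm at most $K$. The $b_{nm}$ map into disjoint blocks of coordinates, and $a_{nm}$ vanishes off the block belonging to $b_{nm}$. Moreover $a_{nm}b_{nm}=P_{3N+n}$. For scalars $|\lambda_{nm}|\le1$ we therefore have
\begin{equation}\label{window}
\Big\|\sum\lambda_{nm}b_{nm}\Big\|\le K(3N)^{2/p},\qquad \Big\|\sum\lambda_{nm}a_{nm}\Big\|\le K(3N)^{2/p'},
\end{equation}
where $1/p+1/p'=1$ and the second bound uses H\"older's inequality.

Let $\chi(n)=\max(0,1-|n-2N|/N)$ and $\Lambda=\sum_n\chi(n)^2$, so that $\Lambda\ge2N/3$. Define
\[
b=\Lambda^{-2/p}\sum\chi(n)\chi(m)b_{nm},\qquad a=\Lambda^{-2/p'}\sum\chi(n)\chi(m)a_{nm}.
\]
By \eqref{window}, $\|a\|,\|b\|\le25K$. For $n,m\ge1$ we have
\[
Lb_{nm}=b_{n-1,m}L,\quad b_{nm}R=Rb_{n-1,m},\quad t_ib_{nm}=b_{n,m-1}t_i,\quad b_{nm}s_i=s_ib_{n,m-1},
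\]
and the same relations hold for $a_{nm}$. Since $|\chi(n+1)-\chi(n)|\le1/N$, it follows from \eqref{window} that $\|[a,Q]\|,\|[b,Q]\|\le25K/N$ for each $Q$ in (ii).

Write $P=P_{6N}$. Inspection of the supports gives $a=P_NaP_N$, $b=P_NbP_N$ and $a^2=b^2=aP=Pb=0$. Also $ab=\Lambda^{-1}\sum_n\chi(n)^2P_{3N+n}$, so $abP=Pab=P$. Set
\[
S=(I-b)(I+a)(I-b),\qquad S^{-1}=(I+b)(I-a)(I+b).
\]
Then (i) and (ii) hold, and the preceding relations give $PS=Pa$ and $S^{-1}P=bP$. Thus $PSTS^{-1}P=PaTbP$. To obtain (iii), choose $A,B$ so that they make the finitely many operators $\alpha't_wL^nTR^{n'}s_{w'}\alpha\in\cJ$, with $n,n',|w|,|w'|<3N$, sufficiently small.
\end{proof}

\subsection{A commutator equation for Laurent series}
Let $\cW$ be the Banach algebra of series $\sum_{j\in\mathbb Z}\xi_jz^j$ with $\xi_j\in\cB(F)$ and finite norm $\sum_j\|\xi_j\|$. Let $\cW_k$ consist of those series for which $\xi_j=0$ whenever $j<-k$. Linear maps on $\cB(F)$ act on $\cW$ coefficientwise.

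\begin{lemma}\label{laurent}
There is an absolute constant $c\ge1$ with the following property. For every $\mu\ge c+2$ there are $C_\mu$ and $v\in\cW_0$, a limit of polynomials with coefficients in $\cO$, such that for each $\tau=\sum_{k\ge1}\tau_kz^{-k}$ with $\|\tau_k\|\le k^{-\mu}$ there is $\beta=\sum_{l\ge1}\beta_lz^{-l}$ satisfying
\[
[v,\beta]-\tau\in\cW_0,\qquad \|\beta_l\|\le C_\mu l^{c-\mu}.
\]
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants.

\emph{Construction of $v$.} Let $\Delta(\xi)=\sum_is_it_i\xi s_it_i$ and $D=\sum_i i\,s_it_i$. Put $h=\sum_{i<j}s_ih_{ij}t_j$, where $h_{1j}=I$, and where the six entries $h_{ij}$ with $2\le i<j\le5$ are $t_1,\dots,t_5,0$. Then $h^5=0$ and $\|h\|\le10$. For $i<j$,
\[
\Delta[s_j\xi t_i,h]=s_j\xi h_{ij}t_j-s_ih_{ij}\xi t_i .
\]
The cases $i=1$ produce all differences $s_j\xi t_j-s_1\xi t_1$. Modulo these, the other cases produce all elements $s_1[\xi,t_l]t_1$. By Lemma \ref{adm} and its proof, for every $\xi\in\cB(F)$ there is therefore $\zeta$ with
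\begin{equation}\label{diag}
\Delta\zeta=0,\qquad \Delta[\zeta,h]=-\Delta\xi,\qquad\|\zeta\|\le C\|\xi\|.
\end{equation}

Let $\delta=1/100$, and let $0<\eta\le1/20$ be chosen later. Put $\gamma_m=I+\eta z^{-m}h$. Then $\gamma_m\in\cW_m$ and $\gamma_m^{-1}\in\cW_{4m}$, and both have norm at most $2$. The contraction principle gives $v\in\cW_0$ with
\[
v(z)=z^5\gamma_1\big(D+\delta\Theta(v(z^{20}))\big)\gamma_1^{-1}.
\]
It satisfies $\|v\|<21$ and is a limit of polynomials over $\cO$. Writing $v_m(z)=v(z^m)$, we have $v_m=z^{5m}\gamma_m(D+\delta\Theta(v_{20m}))\gamma_m^{-1}$.

\emph{One step.} Let $\rho\in\cW_k$, and consider the equation $[v_m,\beta]\equiv\rho$ modulo $\cW_0$. If $k>m$, put $\phi=0$. If $k\le m$, apply \eqref{diag} to the coefficients of $\rho$ to get $\zeta\in\cW_k$, and put $\phi=\eta^{-1}z^m\zeta\in\cW_0$. Set
\[
\sigma=\gamma_m^{-1}(\rho+\phi)\gamma_m\in\cW_{k+5m},\qquad \rho_i=z^{-5m}t_i\sigma s_i\in\cW_{k+10m}.
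\]
In the second case $\|\sigma-\phi-\rho-[\zeta,h]\|\le C\eta\|\rho\|$ and $\Delta(\phi+\rho+[\zeta,h])=0$. Hence
\begin{equation}\label{gain}
\|\rho_i\|\le4\|\rho\|\quad\text{if }k>m,\qquad \|\rho_i\|\le C\eta\|\rho\|\quad\text{if }k\le m.
\end{equation}
Since $2\delta\|v\|<1/2$, for $i\ne j$ a Neumann series solves
\[
(i-j)\omega_{ij}+\delta[v_{20m},\omega_{ij}]=t_i\sigma s_j
\]
in $\cW_{k+5m}$. Put $\omega=z^{-5m}\gamma_m\big(\sum_{i\ne j}s_i\omega_{ij}t_j\big)\gamma_m^{-1}$. Then $\omega\in\cW_{k+15m}$ and $\|\omega\|\le C\eta^{-1}\|\rho\|$. For arbitrary $\beta^i\in\cW$, the series $\beta=\omega+\delta^{-1}\gamma_m\big(\sum_is_i\beta^it_i\big)\gamma_m^{-1}$ satisfies
\begin{equation}\label{rec}
[v_m,\beta]-\rho=\phi+z^{5m}\gamma_m\Big(\sum_is_i\big([v_{20m},\beta^i]-\rho_i\big)t_i\Big)\gamma_m^{-1}.
\end{equation}
As $z^{5m}\gamma_m\cW_0\gamma_m^{-1}\subset\cW_0$, our equation is reduced to five equations of the same kind, with $(m,k)$ replaced by $(20m,k+10m)$.

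\emph{Iteration.} Start with $m=1$ and $\rho=\xi z^{-k}$, where $\|\xi\|\le1$. At step $j=0,1,\dots$ we have $m=20^j$, and the pole order is at most $k+\frac{10}{19}20^j$. Let $n$ be the least integer with $20^n\ge3k$. For $j\ge n$ the second alternative in \eqref{gain} applies. So, for a suitable absolute $C\ge2$, step $j$ contributes to $\beta$ a term in $\cW_{k+16\cdot20^j}$ of norm at most
\[
\eta^{-1}C^{j+1}\eta^{\max(0,j-n)}.
\]
By \eqref{rec}, the error modulo $\cW_0$ that remains before step $j$ obeys the same bound. Choose $\eta$ so that $C\eta\le20^{-\mu}$, and let $c=1+\log_{20}C$. Then the contributions sum to a solution. Since $20^n\le60k$, its coefficient at $z^{-l}$ has norm at most
\[
C_\mu'\,k^{c-1}\min\big(1,(k/l)^\mu\big).
\]
Its nonnegative powers can be discarded. Finally, add the solutions for the terms $\tau_kz^{-k}$, and note that $\sum_kk^{c-1-\mu}\min(1,(k/l)^\mu)=O(l^{c-\mu})$.
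\end{proof}

\subsection{Rapidly decaying matrices}
From now on let $\nu=c+10$ and $r=2\nu$. Let $v=\sum_{i\ge0}v_iz^i$ be the series given by Lemma \ref{laurent} for $\mu=r-6$; here $v_i$ denotes its $i$th coefficient. Constants implicit in $\lesssim$ depend only on $K$ and these fixed choices.

Define weighted shifts on $X$ by
\[
(Wf)_a=\Big(\frac a{a+1}\Big)^rf_{a+1},\qquad (W_+f)_{a+1}=\Big(\frac{a+1}a\Big)^rf_a,\qquad (W_+f)_1=0 .
\]
Then $\|W\|\le1$, $WW_+=I$ and $W_+W=P_1$. The operator $V=\sum_iv_iW^i$ commutes with $W$. For $a,b\ge1$ put $E_{ab}=W_+^{a-1}e_1W^{b-1}$, and put $E_{ab}=0$ for $a\le0$. We have
\[
WE_{ab}=E_{a-1,b},\qquad E_{ab}W=E_{a,b+1},\qquad\|\xi E_{ab}\|=(a/b)^r\|\xi\|\quad(\xi\in\cB(F)).
\]
For $\lambda>3$ let $\cK_\lambda$ be the space of sums $\sum_{a,b\ge1}\xi_{ab}E_{ab}$ with finite norm $\sup_{a,b}\max(a,b)^\lambda\|\xi_{ab}E_{ab}\|$.

\begin{lemma}\label{matrix}
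Each $Q$ in the unit ball of $\cK_{r-5}$ can be written as $Q=[W,Z]+[u,V]$, where
\[
\|Z\|_{\cK_{\nu+3}}\lesssim1,\qquad u=\sum_{l\ge1}\beta_lE_{2l,l+1},\qquad\|\beta_l\|\lesssim l^{-\nu-4}.
\]
\end{lemma}

\begin{proof}
Associate with $Q=\sum\xi_{ab}E_{ab}$ the series $\tau(Q)=\sum_{a\ge b}\xi_{ab}z^{b-a-1}$. Its coefficient at $z^{-k}$ has norm $\lesssim k^{6-r}$. Since $r-6-c=\nu+4$, Lemma \ref{laurent} gives $\beta$ of the required size with $[\beta,v]-\tau(Q)\in\cW_0$. For the corresponding $u$,
\[
[u,V]=\sum_{l\ge1}\sum_{i\ge0}\big(\beta_lv_iE_{2l,l+1+i}-v_i\beta_lE_{2l-i,l+1}\big).
\]
Each position receives at most two terms. As $\nu+4\le r$, this matrix has norm $\lesssim1$ in $\cK_{\nu+4}$. Its associated series is $\sum_{i<l}[\beta_l,v_i]z^{i-l}=\tau(Q)$.

Write $Q-[u,V]=\sum\xi'_{ab}E_{ab}$. We have shown that $\sum_{j\ge0}\xi'_{a+j,1+j}=0$ for every $a\ge1$. Put
\[
\zeta_{ab}=-\sum_{j\ge0}\xi'_{a+j,b+1+j}\quad(a\ge1,\ b\ge0),\qquad Z=\sum_{a,b\ge1}\zeta_{ab}E_{ab}.
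\]
Then $\zeta_{a0}=0$ and $\zeta_{a+1,b}-\zeta_{a,b-1}=\xi'_{ab}$. This says that $[W,Z]=Q-[u,V]$, once we have the bound on $Z$.

To estimate $\zeta_{ab}$, use its definition when $a\le2b$, and the equivalent formula $\zeta_{ab}=\sum_{j=1}^b\xi'_{a-j,b+1-j}$ when $a>2b$. In both cases every index $(a',b')$ that occurs satisfies $ab'/(ba')\le2$ and $\max(a',b')\ge\frac12\max(a,b)$. Each term thus contributes $\lesssim\max(a',b')^{-\nu-4}$ to $\|\zeta_{ab}E_{ab}\|$. Summing along the diagonal gives $\|\zeta_{ab}E_{ab}\|\lesssim\max(a,b)^{-\nu-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{ideal}}
Let $T\in\cJ$.

\emph{Step 1: changes of coordinates.} On the coordinates $a\ge N$, the weights of $W$ and $W_+$ differ from $1$ by $O(1/N)$. So any $S$ satisfying (i) and (ii) of Lemma \ref{exchange} has $\|[S,W]\|,\|[S,W_+]\|\lesssim1/N$. The operator $V$ lies in the closed algebra generated by $W$ and $\cO$. Hence $\|[S,V]\|\to0$ as $N\to\infty$, uniformly over such $S$. Fix integers $N_n$, $n\geq1$, such that
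\[
N_n\ge(2\kappa^2)^n,\qquad N_{n+1}\ge6N_n,
\]
and such that $\|[S,V]\|\le(2\kappa^2)^{-n}$ whenever $S$ satisfies (i) and (ii) with $N=N_n$.

Let $G_0=I$ and $G_n=S_nG_{n-1}$, where $S_n$ is given by Lemma \ref{exchange} for the operator $G_{n-1}TG_{n-1}^{-1}\in\cJ$, with $N=N_n$ and $\e=\kappa^{-2n}N_{n+1}^{-r-2}$. Consider the algebra $\cD$ of those $Q\in\cB(X)$ for which
\[
|Q|=\|Q\|+\sum_{n\ge1}\kappa^{2n}\|[S_n,Q]\|<\infty .
\]
For $Q\in\cD$ the limit $\pi(Q)=\lim_nG_n^{-1}QG_n$ exists in norm, and $\|\pi(Q)\|\le|Q|$. The map $\pi$ is a unital homomorphism, and $W,W_+,V\in\cD$.

If $\|[S_n,Q]\|\le M/N_n$ for all $n$, then $|Q|\le\|Q\|+M$. We use this in two cases.
\begin{itemize}
\item[(a)] Suppose $Q=(I-P_m)Q(I-P_m)$. Then $Q$ commutes with $S_n$ when $N_n\ge m$, so $|Q|\lesssim m\|Q\|$.
\item[(b)] Suppose $0\le j\le m$ and $m\ge1$. Then $W_+^jP_m=R^j\Gamma$, where $\Gamma$ is diagonal, $\|\Gamma\|\le2^r$ and $\|(\Gamma-I)P_N\|\lesssim m/N$. Hence $|W_+^jP_m|\lesssim m$.
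\end{itemize}
Put $p_m=\pi(P_m)$ and $q_m=I-p_m$, so that $\|p_m\|\lesssim m+1$. There is also a converse to (a).
\begin{itemize}
\item[(c)] If $H=q_mHq_m$, then $H=\pi(Q)$ for some $Q$ as in (a) with $\|Q\|\le m\|H\|$.
\end{itemize}
Indeed, take $Q=G_nHG_n^{-1}$, where $n$ is the last index with $N_n<m$, or $n=0$ if there is none.

For $\lambda>0$ let $\cH_\lambda$ be the Banach space of operators $H\in\cB(X)$ with
\[
\|H\|_\lambda=\sup_{m\ge0}\,(m+1)^\lambda\|p_mHp_m\|<\infty .
\]
By (a), $\pi$ maps $\cK_{\lambda+3}$ boundedly into $\cH_\lambda$. We have $p_{6N_n}=G_n^{-1}P_{6N_n}G_n$, so Lemma \ref{exchange}(iii) gives $\|p_{6N_n}Tp_{6N_n}\|\le N_{n+1}^{-r-2}$. Thus $\|p_mTp_m\|\lesssim m^{-r}$ for $6N_n\le m<6N_{n+1}$. In other words, $T\in\cH_r$.

\emph{Step 2: the linearized equation.} Put $U_0=\pi(W)$, $U_+=\pi(W_+)$ and $V_0=\pi(V)$. Then $[U_0,V_0]=0$, $U_0U_+=I$ and $U_+U_0=p_1$. Let $\cU$ be the Banach space of sums
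\[
u=\sum_{l\ge1}u_l,\qquad u_l=\pi(e_{2l})u_l\pi(e_{l+1}),\qquad \|u\|_{\cU}=\sup_l\, l^{\nu+3}\|u_l\|<\infty .
\]
We claim that every $H\in\cH_r$ has a representation
\begin{equation}\label{lin}
H=[U_0,y]+[u,V_0],\qquad\|y\|_\nu+\|u\|_{\cU}\lesssim\|H\|_r .
\end{equation}
Assume that $\|H\|_r\le1$, and put $H_a=p_{a-1}Hp_{a-1}$. Then $\|H_a\|\le a^{-r}$, and
\[
H=\sum_{a\ge1}(H_a-H_{a+1})=\sum_{a\ge1}\big(\pi(e_a)H_a+p_aH_a\pi(e_a)\big).
\]

For the row terms, define
\[
B_{aj}=\pi(W^je_a)\,H_a\,\pi(W_+^jP_{2a-j})\qquad(0\le j\le a).
\]
By (a) and (b), $\|B_{aj}\|\lesssim a^{2-r}$. We have $B_{aa}=0$, and $[U_0,B_{aj}U_+]=B_{a,j+1}-B_{aj}$ for $j<a$. Therefore
\[
\pi(e_a)H_a=\pi(e_a)H_aq_{2a}-\Big[U_0,\sum_{j<a}B_{aj}U_+\Big].
\]

For the column terms, define, for $j\ge0$,
\[
C_{aj}=\pi(W_+^jP_{a+j})\,H_a\,\pi(e_aW^j),\qquad F_{aj}=\pi(W_+^{j+1}e_{a+j+1})\,H_a\,\pi(e_aW^{j+1}).
\]
Since $\|e_aW^j\|=(a/(a+j))^r$, both operators have norm $\lesssim(a+j)^{2-r}$. Also $[U_0,U_+C_{aj}]=C_{aj}-C_{a,j+1}-F_{aj}$. Therefore
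\[
p_aH_a\pi(e_a)=\Big[U_0,\sum_{j\ge0}U_+C_{aj}\Big]+\sum_{j\ge0}F_{aj}.
\]

Collect the row terms with $a=m$ and the column terms with $a+j=m$. This gives
\[
H=\Big[U_0,\sum_my_m\Big]+\sum_mF_m,\qquad p_my_mp_m=0,\qquad F_m=q_{3m}F_mq_{3m},
\]
with $\|y_m\|,\|F_m\|\lesssim m^{3-r}$. Hence $\sum_my_m$ has norm $\lesssim1$ in $\cH_{r-6}\subset\cH_\nu$. By (c), $\sum_mF_m=\pi(Q)$ for some $Q$ of norm $\lesssim1$ in $\cK_{r-5}$. Applying $\pi$ to the representation in Lemma \ref{matrix}, and using (a), we obtain \eqref{lin}.

\emph{Step 3: the quadratic term.} Let $u\in\cU$, $y\in\cH_\nu$, $m\ge1$ and $m'=\lfloor m/2\rfloor$. The supports of the $u_l$ give
\[
p_muyp_m=\Big(\sum_{2l>m}u_l\Big)(p_{m'}yp_{m'})p_m,\qquad p_myup_m=(p_myp_m)\sum_{l\ge m}u_l .
\]
Since $r=2\nu$, it follows that
\begin{equation}\label{quad}
\|[u,y]\|_r\lesssim\|u\|_{\cU}\|y\|_\nu .
\end{equation}

Multiplying $T$ by a nonzero scalar, we may assume that $\|T\|_r$ is as small as we wish. Put $T_0=T$. Given $T_j$, use \eqref{lin} to write $T_j=[U_0,y^j]+[u^j,V_0]$, and set
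\[
T_{j+1}=\Big[\sum_{i<j}u^i,\sum_{i<j}y^i\Big]-\Big[\sum_{i\le j}u^i,\sum_{i\le j}y^i\Big].
\]
By \eqref{lin} and \eqref{quad}, $\|T_{j+1}\|_r\lesssim\|T_j\|_r\sum_{i\le j}\|T_i\|_r$. Induction gives $\|T_j\|_r\le2^{-j}\|T\|_r$. The series $u=\sum_ju^j$ and $y=\sum_jy^j$ therefore converge, and
\[
[U_0+u,V_0+y]=[U_0,y]+[u,V_0]+[u,y]=\sum_{j\ge0}T_j-\sum_{j\ge1}T_j=T.
\]
This proves Theorem \ref{ideal}. \qed

\section{The structure of commutators on spaces with a Pe{\l}czy\'nski decomposition}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{adm}, $\cB(X)$ is admissible, so Corollary \ref{nowhere} applies. If $\cB(X)$ has a largest proper ideal $\cM$, then this is its only maximal ideal. A non-commutator thus lies in $\lambda I+\cM$ for some $\lambda$, and $\lambda\neq0$ unless it lies in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply \eqref{jcp} to a single operator $T$, with $\e<1/2$. Then $ATB$ or $A(I-T)B$ is invertible, so $I$ factors through $T$ or through $I-T$. By \cite[Proposition 5.1]{DJ}, this dichotomy implies that $\cM_X$ is the largest proper ideal.

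If $T_i\in\cM_X$ in \eqref{jcp}, then $AT_iB$ is not invertible. Hence $|\lambda_i|\le\e$ and $\|AT_iB\|\le2\e$, so $\cM_X$ is uniformly compressible. By Theorem \ref{ideal} its elements are commutators, and by Theorem \ref{main1} so are the operators outside $\mathbb CI+\cM_X$. Theorem \ref{wintner} excludes all the others.
\end{proof}

\begin{remark}\label{examples}
If \eqref{jcp} holds for $n=1$ with $K=1$, then composing compressions gives it for all $n$. This is the case for $\cC_1$ by \cite[Lemma 6.8]{HSY}. By \cite[Lemma 6.7]{HSY} it is also the case for the lower triangular part of $\cC_p$, which is isomorphic to $\cC_p$ when $1<p<\infty$. It holds for $L_1$ and for $L_1(L_p)$, $1<p<\infty$, by \cite{LMMS}. Theorem \ref{main2} shows that all of these are Wintner spaces.
\end{remark}

\begin{remark}
A space has the \emph{uniform primary factorization property} \cite{AK} if, for every $T$, the identity factors through $T$ or $I-T$ with a constant independent of $T$. Suppose in addition that $\cM_X$ has a bounded right approximate identity $(E_\alpha)$. Write $I=A_\alpha(I-E_\alpha)B_\alpha$ with uniformly bounded factors. The pairs $A_\alpha$, $(I-E_\alpha)B_\alpha$ show that $\cM_X$ is uniformly compressible, and a left approximate identity works in the same way. By Theorems \ref{main1} and \ref{ideal}, such a space is a Wintner space whenever it has a Pe{\l}czy\'nski decomposition.

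We do not know whether the approximate identity can be omitted here, because Lemma \ref{exchange} compresses many operators at once. Nor do we know whether the restriction on the number of maximal ideals is needed in Theorem \ref{main1}.
\end{remark}

\end{document}
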